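# A bound on the Cahn effect in unpolarized semi-inclusive deep inelastic scattering at small x

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $\cos\phi$ and $\cos2\phi$ asymmetries in unpolarized semi-inclusive deep inelastic scattering at small $x$, including the quark–gluon correlations in the target that phenomenological analyses omit. At leading order in the dipole picture, with multiple scattering summed, we obtain the twist-three distribution that drives $\langle\cos\phi\rangle$ from a closed-form kernel. For any target it obeys $xf^\perp<f_1/4$. The correlations thus cancel more than three quarters of the Cahn term, and they reverse its sign at low transverse momentum. The constant is optimal, and for the leading jet the bound holds to all orders in $k_\perp/Q$. We also derive the optimal bound for gluon densities growing as a power of $1/x$, and show that the complete twist-four term in $\langle\cos2\phi\rangle$ is fixed by $f_1$ and $f^\perp$.

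## I. Introduction

The azimuthal distribution of hadrons in unpolarized semi-inclusive deep inelastic scattering (SIDIS) has long been used to study the transverse dynamics of partons. At large transverse momentum its $\cos\phi$ and $\cos2\phi$ modulations come from hard QCD processes [1]. At small transverse momentum they are usually attributed to quark intrinsic motion, the Cahn effect [2], and to the Boer–Mulders effect [3].

Barone, Boglione, Gonzalez Hernandez and Melis [4] fitted the multidimensional HERMES and COMPASS data [5] with Gaussian transverse-momentum-dependent (TMD) distributions. They found $\langle k_\perp^2\rangle\simeq0.03$–$0.04\ \mathrm{GeV}^2$, an order of magnitude below other determinations. They also noted that quark–gluon correlations [6] multiply the Cahn term by an unknown factor $N_{\rm Cahn}$, so that the fit determines only $N_{\rm Cahn}\langle k_\perp^2\rangle$. The usual widths would require $N_{\rm Cahn}\sim0.1$. The twist-four part of $\langle\cos2\phi\rangle$ was likewise left undetermined.

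Factorization at order $1/Q$ has since been worked out [7], and $f^\perp$ has been studied at next-to-leading order [8]. In these works the quark–gluon correlators remain nonperturbative inputs. The recent calculations of SIDIS power corrections [9,10] keep only twist-two distributions in their predictions. A reduction of the Cahn term has been obtained from phase-space cuts [11] and from nuclear broadening of a model $f^\perp$ [12]. The twist-four $\cos2\phi$ term is known for jets in operator form [13].

At small $x$ the quark distribution $f_1$ can be computed from the dipole amplitude [14,15], and the $\phi$-integrated cross section has been compared with data [16]. Interference between photon polarizations has been studied in this framework for diffractive dijets [17].

In this paper we extend the calculation of Marquet, Xiao and Yuan [15] to the two azimuthal moments and prove that $N_{\rm Cahn}<1/4$, without any ansatz for the transverse-momentum dependence of the distributions. The large-$k_\perp$ limits of our results follow from the known photon–gluon fusion cross section [1,18]. What is new, to our knowledge, is the result at all $k_\perp$, the proof that these limits are upper bounds for every target, and the relations among the three structure functions.

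## II. Formalism

We work in the $\gamma^*N$ frame, with the photon along $+z$ and $\phi$ measured from the lepton plane. The cross section is proportional to
$$
[1+(1-y)^2]F_{UU}+2(1-y)F_L+2(2-y)\sqrt{1-y}\,F_{UU}^{\cos\phi}\cos\phi+2(1-y)F_{UU}^{\cos2\phi}\cos2\phi .\tag{1}
$$
For a jet with transverse momentum $\mathbf k$, and $k\ll Q$, we write
$$
F_{UU}=\sum_qe_q^2\,xf_1,\qquad F_{UU}^{\cos\phi}=-\frac{2k}{Q}\sum_qe_q^2\,xf_\phi,\qquad F_{UU}^{\cos2\phi}=\frac{2k^2}{Q^2}\sum_qe_q^2\,xf_{2\phi},\tag{2}
$$
where the sums include antiquarks. By the tree-level formula of Ref. [6], $f_\phi=xf^\perp$. This is the combination $f_1+\tilde f$ of Ref. [4], with $\tilde f$ the quark–gluon term. The Cahn approximation is $f_\phi=f_{2\phi}=f_1$.

For a hadron with transverse momentum $\mathbf P_T=P_T\mathbf h$, the chiral-even term is
$$
F_{UU}^{\cos\phi}=-2\sum_qe_q^2\,x\int d^2\mathbf k\,\frac{\mathbf k\cdot\mathbf h}{Q}\,f_\phi(x,k)\,D_q(z,|\mathbf P_T-z\mathbf k|).\tag{3}
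$$
As in the fits of Ref. [4], Eq. (3) omits quark–gluon correlations in fragmentation. Our results for jets and for the distributions do not use this assumption.

We evaluate Eq. (2) for massless quarks at leading order in the dipole picture. The photon splits into a $q\bar q$ pair, in which the observed quark carries the light-cone fraction $\xi$. The wave function $\psi$ of the pair is then multiplied by $V(\mathbf r_1)V^\dagger(\mathbf r_2)-1$, where $V$ is the Wilson line through the target.

Write this factor as $[V(\mathbf r_1)-V(\mathbf r_2)]V^\dagger(\mathbf r_2)$. Integrating over the antiquark momentum makes $\mathbf r_2$ the same in the amplitude and its conjugate, so $V^\dagger(\mathbf r_2)$ drops out by unitarity. A Fourier mode $e^{i\boldsymbol\kappa\cdot\mathbf r}$ of $V$ contributes $e^{i\boldsymbol\kappa\cdot\mathbf r_2}[\psi(\mathbf k-\boldsymbol\kappa)-\psi(\mathbf k)]$, and the $\mathbf r_2$ integral is diagonal in $\boldsymbol\kappa$. The target therefore enters only through
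$$
\Phi(x,\kappa)=\frac{1}{(2\pi)^2N_c}\big\langle \mathrm{Tr}\,\tilde V(\boldsymbol\kappa)\tilde V^\dagger(\boldsymbol\kappa)\big\rangle_{\rm target}\ge0,\qquad \tilde V(\boldsymbol\kappa)=\int d^2\mathbf r\,e^{-i\boldsymbol\kappa\cdot\mathbf r}[V(\mathbf r)-1].\tag{4}
$$
This is the dipole gluon distribution of Ref. [15], integrated over impact parameter. Our bounds use only its positivity and its independence of the direction of $\boldsymbol\kappa$.

Set $\mu=\xi(1-\xi)Q^2$, $\mathbf k'=\mathbf k-\boldsymbol\kappa$ and
$$
\Delta_0=\frac1{k^2+\mu}-\frac1{k'^2+\mu},\qquad \boldsymbol\Delta=\frac{\mathbf k}{k^2+\mu}-\frac{\mathbf k'}{k'^2+\mu}.\tag{5}
$$
The light-cone spinor products [19] give, for the two quark helicities, the Breit-frame current
$$
j^0\propto2Q\,\xi(1-\xi)\Delta_0,\qquad j^i\propto(1-2\xi)\Delta^i\pm i\epsilon^{ij}\Delta^j .
$$
Its contraction with the lepton tensor is proportional to
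$$
[1+(1-y)^2]|\mathbf j_\perp|^2+4(1-y)|j^0|^2-4(2-y)\sqrt{1-y}\,\mathrm{Re}\,j^0j^{x*}+2(1-y)(|j^x|^2-|j^y|^2).
$$
Comparison with Eq. (1) gives the integrands of $F_{UU}$, $F_L$, $F_{UU}^{\cos\phi}$ and $F_{UU}^{\cos2\phi}$, respectively:
$$
[\xi^2+(1-\xi)^2]\boldsymbol\Delta^2,\qquad \frac{4\mu^2}{Q^2}\Delta_0^2,\qquad \frac{2\mu}{Q}(2\xi-1)\Delta_0\Delta_h,\qquad -\frac{2\mu}{Q^2}(\Delta_h^2-\Delta_n^2).\tag{6}
$$
Here $h$ and $n$ label the components along and normal to $\mathbf k$. The first two expressions are those of Ref. [15], whose normalization we adopt. The quark helicity is tied to that of the unobserved antiquark, so the quark has no transverse polarization and there is no Boer–Mulders term at this order.

From now on $\langle\cdots\rangle$ in an integrand is the average over the angle $\theta$ between $\boldsymbol\kappa$ and $\mathbf k$. We define
$$
I_0=\langle\boldsymbol\Delta^2\rangle,\qquad I_1=-\frac{\mu}{k}\langle\Delta_0\Delta_h\rangle,\qquad I_2=-\frac{\mu}{k^2}\langle\Delta_h^2-\Delta_n^2\rangle .
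$$
For the leading jet, $\xi>1/2$, we have $|d\mu|=Q^2(2\xi-1)\,d\xi$. At any $Q$, then,
$$
\begin{pmatrix}F_{UU}\\ F_{UU}^{\cos\phi}\\ F_{UU}^{\cos2\phi}\end{pmatrix}
=\frac{N_c}{8\pi^4}\sum_qe_q^2\int d^2\boldsymbol\kappa\,\Phi\int_0^{Q^2/4}\!d\mu
\begin{pmatrix}I_0\,(1-2\mu/Q^2)/\sqrt{1-4\mu/Q^2}\\ -(2k/Q)\,I_1\\ (2k^2/Q^2)\,I_2/\sqrt{1-4\mu/Q^2}\end{pmatrix}.\tag{7}
$$
At fixed $k$ and $\kappa$ each $I_n$ falls as $1/\mu^2$. For the physical tail $\Phi\sim1/\kappa^4$, the region $\kappa\gtrsim Q$ is a power correction. Letting $Q\to\infty$ we obtain
$$
x\,(f_1,f_\phi,f_{2\phi})=\frac{N_c}{4\pi^4}\int d^2\boldsymbol\kappa\,\Phi\,(K_0,K_1,K_2),\qquad K_n(t)=\frac12\int_0^\infty d\mu\,I_n,\qquad t=\frac{k^2}{\kappa^2}.\tag{8}
$$

The integrals can be done analytically. Let $s=k^2$ and $\lambda=\kappa^2$. Then $G\equiv\langle\ln(k'^2+\mu)\rangle=\ln w$, where $w\ge w_0=\max(s,\lambda)$ solves $\mu=(w-s)(w-\lambda)/w$. With $\mathcal D=k'^2+\mu$, and subscripts on $G$ denoting derivatives,
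$$
\Big\langle\frac1{\mathcal D}\Big\rangle=G_\mu,\quad \Big\langle\frac{k'_h}{\mathcal D}\Big\rangle=kG_s,\quad \Big\langle\frac{k'^2}{\mathcal D^2}\Big\rangle=(\mu G_\mu)_\mu,\quad \Big\langle\frac{k'_h}{\mathcal D^2}\Big\rangle=-kG_{s\mu},\quad \Big\langle\frac{k_h'^2-k_n'^2}{\mathcal D^2}\Big\rangle=-sG_{ss}.
$$
In terms of $g=G-\ln(s+\mu)$ this gives
$$
I_0=-\frac{2sg_s}{s+\mu}+(\mu g_\mu)_\mu,\qquad I_1=\frac{\mu g_\mu-sg_s}{s+\mu}+(\mu g_s)_\mu,\qquad I_2=\mu g_{ss}+\frac{2\mu g_s}{s+\mu}.\tag{9}
$$
We change variable to $w$, using $G_\mu d\mu=dw/w$, $G_sd\mu=(w-\lambda)dw/w^2$ and $s+\mu=P/w$, where $P=w^2-\lambda w+s\lambda$. Then
$$
\int_0^E I_0\,d\mu=-2X+\frac{2E}{s+E}+Eg_\mu,\qquad \int_0^E I_1\,d\mu=-2X-Y+\frac{2E}{s+E}+Eg_s,\tag{10}
$$
with $g_\mu$ and $g_s$ taken at $\mu=E$, and
$$
X=\int_{w_0}^{w(E)}\frac{s(w-\lambda)}{wP}\,dw,\qquad Y=\int_{w_0}^{w(E)}\frac{\lambda(w-s)}{wP}\,dw .
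$$
For $E\to\infty$, partial fractions give $X=J-J/(2t)-L/2$ and $Y=J/(2t)-L/2$. Here $L=\min(0,\ln t)$ and, with $\rho=\sqrt{4t-1}$,
$$
J=s\int_{w_0}^\infty\frac{dw}{P}=\begin{cases}(2t/\rho)\arctan\rho,& t\le1,\\ (4t/\rho)\arctan(1/\rho),& t\ge1,\end{cases}\tag{11}
$$
continued analytically for $t<1/4$. Hence
$$
K_0=1-X=1-J+\frac{J}{2t}+\frac L2,\qquad K_1=1-X-\frac Y2=1-J+\frac{J}{4t}+\frac{3L}{4}.\tag{12}
$$
The kernel $K_0$ is the angular average of the known kernel for $f_1$ [14,15].

For the last kernel, Eq. (9) gives $2(K_2-K_0)=\int_0^\infty(\mu g_{ss}+2g_s)\,d\mu$. The same change of variable yields $\int_0^\infty g_s\,d\mu=L-\lambda/w_0$ and, for large $E$,
$$
\int_0^E\mu g_s\,d\mu\to-2\lambda\ln\frac E{w_0}+\begin{cases}\lambda+5s/2-s\ln t,&t<1,\\ 3\lambda+\lambda^2/(2s),&t>1.\end{cases}
$$
Differentiating the last expression with respect to $s$, we find
$$
K_2=K_0+\frac L2-\frac14\min(1,t^{-2}).\tag{13}
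$$

## III. Analysis of ⟨cos φ⟩ and ⟨cos 2φ⟩

Table I shows that the kernels are far from the Cahn approximation $K_0=K_1=K_2$.

**Table I.** Values of the kernels (12) and (13). The last row gives the leading behavior at large $t$.

| $t$ | $K_0$ | $K_1$ | $K_1/K_0$ | $K_2/K_0$ |
|---|---|---|---|---|
| $1/4$ | $\frac32-\ln2$ | $1-\frac32\ln2$ | $-0.05$ | $-0.17$ |
| $1/2$ | $1-\frac12\ln2$ | $1-\frac\pi8-\frac34\ln2$ | $0.13$ | $0.09$ |
| $1$ | $1-\frac{\pi}{3\sqrt3}$ | $1-\frac{\pi}{2\sqrt3}$ | $0.24$ | $0.37$ |
| $\gg1$ | $1/(3t)$ | $1/(12t)$ | $1/4$ | $1$ |

We first show that $K_1<K_0/4$ for all $t$. By Eq. (12), $K_0-4K_1=3X+2Y-3$. The substitution $w=w_0/v$ gives
$$
3X+2Y=\int_0^1\frac{p(v)}{m(v)}\,dv,\qquad p=3a_0(1-b_0v)+2b_0(1-a_0v),\qquad m=1-b_0v+a_0b_0v^2,
$$
where $a_0=s/w_0$ and $b_0=\lambda/w_0$. Both $p$ and $m$ are positive on $(0,1)$, and $m$ is not constant. The Cauchy–Schwarz inequality therefore gives $\int p/m>(\int p)^2/\int pm$. The polynomial integrals are
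$$
t\ge1:\quad \int p=3-\frac1{2t},\qquad 3\int pm=\Big(3-\frac1{2t}\Big)^2,
$$
$$
t\le1:\quad \int p=2+\frac t2,\qquad 3\int pm=\Big(2+\frac t2\Big)^2-(1-t)^2 .
$$
In both cases $3X+2Y>3$. Since $\Phi\ge0$, we arrive at our main result:
$$
\boxed{\;xf^\perp(x,k)<\tfrac14f_1(x,k),\qquad\text{that is,}\qquad \tilde f<-\tfrac34f_1,\;}\tag{14}
$$
for every $k$ and every target. The constant cannot be lowered, because the ratio tends to $1/4$ as $k\to\infty$ whenever $\int d^2\boldsymbol\kappa\,\kappa^2\Phi$ is finite. Small-$x$ evolution preserves the positivity in Eq. (4), and hence the bound.

The origin of the suppression is visible in the longitudinal amplitude,
$$
-\mu\Delta_0=\frac{k^2}{k^2+\mu}-\frac{k'^2}{k'^2+\mu}.
$$
Each term of $\boldsymbol\Delta$ is contracted with the quark momentum at the photon vertex. In the second term this is $\mathbf k'$, the momentum before rescattering. The Cahn approximation uses the final momentum $\mathbf k$ in both terms.

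At small $k$ the effect changes sign. For $t\to0$, Eq. (12) gives $K_0\to1$ and $K_1\to1+\frac12\ln t$. If $\int d^2\boldsymbol\kappa\,\Phi\,(1+|\ln\kappa|)$ is finite, as for a saturated target, then
$$
\frac{xf^\perp}{f_1}\to1-\frac12\,\overline{\ln\frac{\kappa^2}{k^2}}\qquad(k\to0),\tag{15}
$$
where the bar is the mean with weight $\Phi$. The jet $\langle\cos\phi\rangle$ is thus positive well below the saturation scale, opposite to Cahn's prediction.

Since measurements are made at low $Q^2$, one may ask whether higher powers of $k/Q$ spoil the bound. Within Eq. (7) they do not. The factor multiplying $I_0$ there is at least one, so it suffices to prove
$$
H(E)\equiv\int_0^E(I_0-4I_1)\,d\mu>0\qquad\text{for all }E>0 .\tag{16}
$$
We already know that $H(\infty)>0$. Introduce
$$
a=\frac sw,\quad b=\frac\lambda w,\quad u=1-a,\quad\beta=1-b,\quad A=1-b+ab,\quad B=1-ab .
$$
Then $k'^2+\mu=w\,|1-\sqrt{ab}\,e^{i\theta}|^2$ and $\mu=wu\beta$. The angular averages give $g_\mu=-b(u-a)/(wAB)$, $g_s=-u(1-\beta^2)/(wAB)$ and
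$$
\frac wbI_0=\frac{u^2+a^2\beta^2}{B^3}+\frac{au^2(1+\beta)(1-\beta^2)}{A^2B^2},\qquad
\frac wbI_1=\frac{u\beta(u-a\beta)}{B^3}-\frac{u^2\beta(1-\beta^2)(u-a)}{A^2B^2}.
$$
With $r=a/u$, the quantity $S=wB^3(I_0-4I_1)/(bu^2)$ is
$$
S=1-4\beta+\beta^2r(r+4)+(1-\beta^2)\,\frac{1+r\beta}{r+\beta}\,Z,\qquad Z=1+\frac{3\beta(1-r)}{r+\beta}.\tag{17}
$$

Consider first $a\ge1/2$, that is $r\ge1$. If $Z\ge0$, then $S\ge1-4\beta+5\beta^2>0$. If $Z<0$, then $\beta>1/3$, $r>2$ and $Z>1-3\beta$. The coefficient of $Z$ is at most one, so $S>2-7\beta+12\beta^2>0$.

Next take $a\le1/2$ and $b\ge1/3$, that is $r\le1$ and $\beta\le2/3$. Now $Z\ge1$ and $(1+r\beta)/(r+\beta)\ge1$. Replace this fraction by one and drop $\beta^2r^2$. Write $Z=1+3\beta(1/\chi-1)$ with $\chi=(r+\beta)/(1+\beta)$, and use $1/\chi\ge3-9\chi/4$. The resulting lower bound on $S$ is linear in $r$. Its values at $r=0$ and $r=1$ are
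$$
2+2\beta-\tfrac{31}4\beta^2+\tfrac34\beta^3\ge\tfrac19,\qquad 2-4\beta+3\beta^2-\tfrac34\beta(1-\beta^2)\ge\tfrac16 .
$$

Thus $S>0$ outside the rectangle $a<1/2$, $b<1/3$. As $\mu$ grows, the point $(a,b)$ moves along a ray towards the origin, so $H(E)>0$ until it enters the rectangle. Inside the rectangle we use Eq. (10), with $a$ and $b$ taken at $\mu=E$:
$$
H(E)-H(\infty)=\frac{6a}A+\frac{u\beta b\,(1+6u-4bu)}{AB}-\int_0^1dv\,\frac{6a+4b-10abv}{m(v)},
$$
where now $m=1-bv+abv^2$. For $a<1/2$ we have $A\le m\le1$, so $1/m\le1+(1-m)/A$. Using also $B\le1$ and integrating, we get
$$
\frac Ab\,[H(E)-H(\infty)]\ge u^2\Big(2-\frac{15}2b+4b^2\Big)+u\Big(1-\frac53b\Big)+\frac b6\ge\frac{4u}9-\frac{u^2}{18}>0 .
$$
This proves Eq. (16). Hence $F_{UU}^{\cos\phi}>-kF_{UU}/(2Q)$ for the leading jet at all $k$ and $Q$. Since $F_L\ge0$,
$$
2\langle\cos\phi\rangle>-\frac{(2-y)\sqrt{1-y}}{1+(1-y)^2}\,\frac kQ .\tag{18}
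$$
The right-hand side is one quarter of the Cahn value.

So far $\Phi$ has been evaluated at a fixed $x$. The choice of its argument matters at accessible energies [16]. In $k_\perp$-factorization, at $Q\to\infty$, the gluon momentum fraction is $x/v$ with $v=\mu/(\mu+k'^2)$ [15]. We now keep this dependence for a power law, $\Phi(x/v,\kappa)=v^\delta\Phi(x,\kappa)$ with $\delta\ge0$, in the limit $x\to0$ where $0<v<1$.

Set $k=1$, $\tau=\kappa^2$ and $\Lambda=1-v+vk'^2$. Changing from $\mu$ to $v$ before the angular average turns $I_0\,d\mu$ and $I_1\,d\mu$ into $\mathcal A\,dv$ and $\mathcal C\,dv$, with
$$
\mathcal A=\Big\langle\frac\tau\Lambda-\frac{1-v}v\Big(1-\frac1\Lambda\Big)^2\Big\rangle,\qquad
\mathcal C=\Big\langle\Big(\frac1\Lambda-1\Big)\Big(\frac{k'^2}\Lambda-\mathbf k\cdot\mathbf k'\Big)\Big\rangle .
$$
For $\tau\to0$ these reduce to $\tau[v^2+(1-v)^2]$ and $\tau v(2v-1)$, the collinear photon–gluon kernels [18]. The ratio of their $v^\delta$ moments is
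$$
N_\delta=\frac{(1+\delta)^2}{\delta^2+3\delta+4}.
$$
We show that this is again an upper bound for all $\tau$.

Let $R^2=1-2v\tau(2v-1)+v^2\tau^2$. Then $\langle1/\Lambda\rangle=1/R$ and $\langle1/\Lambda^2\rangle=\partial_v(v/R)$. It follows, with one integration by parts in the second formula, that
$$
\mathcal A-\mathcal C=\frac\tau{2R}+\frac{1-1/R}{2v},\qquad
\int_0^1v^\delta\mathcal A\,dv=\int_0^1v^{\delta-1}\Big\{\frac{\tau v}R+[1+\delta-(2+\delta)v]\Big(\frac1R-1\Big)\Big\}dv .
$$
Combining them,
$$
\int_0^1v^\delta(N_\delta\mathcal A-\mathcal C)\,dv=\frac{(\delta+2)\,\Psi}{2(\delta^2+3\delta+4)},
$$
$$
\Psi=\int_0^1v^{\delta-1}\Big\{[3\delta+5-2(\delta+3)v]\Big(1-\frac1R\Big)-(1-\delta)\frac{\tau v}R\Big\}dv .\tag{19}
$$

For $\tau\le1$ we expand in Legendre polynomials, $1/R=\sum_n(v\tau)^nP_n(2v-1)$, and use
$$
\int_0^1v^\nu P_n(2v-1)\,dv=\frac{\Gamma(\nu+1)^2}{\Gamma(\nu+n+2)\Gamma(\nu-n+1)} .
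$$
The result has positive coefficients:
$$
\Psi=\sum_{n\ge2}\frac{2(n-1)\,[(3\delta+1)n+\delta(\delta+3)]\,\Gamma(n+\delta)^2}{\Gamma(2n+\delta+2)\,\Gamma(\delta+1)}\,\tau^n>0 .
$$
The function $\Psi$ is continuous at $\tau=1$, and for $\tau>1$
$$
\partial_\tau\Psi=4\int_0^1\frac{v^\delta(1-v)}{R^3}\,[(1+\delta)(1+v\tau)-(3+\delta)v]\,dv\ge4\int_0^1\frac{v^\delta(1-v)}{R^3}\,(1+\delta-2v)\,dv .
$$
With $R_1^2=(1-v)(1+3v)$, the value of $R^2$ at $\tau=1$, the ratio
$$
\frac{R^2}{R_1^2}=1+\frac{2(\tau-1)v}{1+3v}+\frac{(\tau-1)^2v^2}{(1-v)(1+3v)}
$$
increases with $v$. The factor $1+\delta-2v$ changes sign at most once, from plus to minus. It is therefore enough to prove positivity with $R$ replaced by $R_1$.

Put $\omega=(1-v)/R_1^3$. The derivative of $v^{\delta+1}\sqrt{(1-v)/(1+3v)}$ integrates to zero, which gives the equality in
$$
\int_0^1v^\delta\omega\,(1+\delta-2v)\,dv=(1+\delta)\int_0^1v^{\delta}\omega\,v(3v-2)\,dv\ge(1+\delta)\Big(\frac23\Big)^\delta\int_0^1\omega\,v(3v-2)\,dv .
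$$
By the same equality at $\delta=0$, the last integral is $\int_0^1\omega\,(1-2v)\,dv=5/6-4\pi/(9\sqrt3)>0$. Hence $\Psi>0$ for all $\tau$, and
$$
xf^\perp<\frac{(1+\delta)^2}{\delta^2+3\delta+4}\,f_1 .\tag{20}
$$
The constant is optimal, since it is reached as $\tau\to0$. It increases with $\delta$, so Eq. (20) also holds for any positive sum of powers between $0$ and $\delta$, with $\kappa$-dependent weights. For $\delta=0.3$ it is $0.34$. For $\delta=0$ we have an independent proof of Eq. (14).

We turn to $\langle\cos2\phi\rangle$, again at $\delta=0$. Equation (13) gives at once $f_{2\phi}<f_1$, so the Cahn formula is an upper bound on the complete twist-four term. More can be said. From Eq. (11), $(4t-1)(J/t)'+2J/t$ equals $1/t$ for $t<1$ and $-2/t$ for $t>1$. Therefore $2tK_1'=1-J$, and Eqs. (12) and (13) imply
$$
2(t\partial_t-1)K_1+K_0=-L,\qquad (t\partial_t+2)(K_2-K_0)=L .\tag{21}
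$$
Add these equations, multiply by $t$ and integrate from zero. After folding with $\Phi$ we obtain
$$
f_{2\phi}(k^2)=f_1(k^2)-2f_\phi(k^2)+\frac1{k^4}\int_0^{k^2}ds\,s\,[6f_\phi(s)-f_1(s)] .\tag{22}
$$
The dipole amplitude has dropped out. The twist-four background to the Boer–Mulders effect is fixed, with no parameter, by the jet spectrum and its $\cos\phi$ moment. The first of Eqs. (21) also gives the gluon distribution locally:
$$
(s\partial_s)^2\,x\big[f_1+2(s\partial_s-1)f_\phi\big]=\frac{N_c}{4\pi^3}\,s\,\Phi(x,\sqrt s\,).\tag{23}
$$

Finally, consider the extraction of $\langle k_\perp^2\rangle$ from hadron data. Suppose that $D_q$ decreases with transverse momentum, as a Gaussian does. The angular integral of $(\mathbf k\cdot\mathbf h)D_q$ in Eq. (3) is then positive for every $k$, so Eq. (14) survives the convolution:
$$
N_{\rm Cahn}(z,P_T)\equiv\frac{F_{UU}^{\cos\phi}}{F_{UU}^{\cos\phi}\big|_{\rm Cahn}}<\frac14 .\tag{24}
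$$
For a power-law gluon density, $1/4$ is replaced by $N_\delta$. No Gaussian form is needed.

To compare with Gaussian fits, let $\overline{k_h}$ be the mean of $\mathbf k\cdot\mathbf h$ at given $z$ and $P_T$, with weight $f_1D_q$. Define $\langle k_\perp^2\rangle_{\rm eff}=\langle P_T^2\rangle\,\overline{k_h}/(zP_T)$, where $\langle P_T^2\rangle$ is the fitted hadronic width. In the Gaussian model this is the usual quark width. The parameter $C$ with which the Cahn formula reproduces the asymmetry is $C=N_{\rm Cahn}\langle k_\perp^2\rangle_{\rm eff}$. For $C>0$ it follows that
$$
\langle k_\perp^2\rangle_{\rm eff}>4C\qquad(\text{or } C/N_\delta).\tag{25}
$$
As an illustration, the COMPASS value $C=0.031\ \mathrm{GeV}^2$ of Ref. [4] would become a lower limit of $0.12\ \mathrm{GeV}^2$, or $0.09\ \mathrm{GeV}^2$ for $\delta=0.3$, if those data were entirely in the small-$x$ regime. Of the three values $N_{\rm Cahn}=1$, $0.5$ and $0.1$ considered there, only the last is allowed in this regime.

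## IV. Conclusions and perspectives

At small $x$ the quark–gluon terms left open in Ref. [4] can be calculated, and they are not a small correction. For any dipole amplitude they cancel more than three quarters of the Cahn term in $\langle\cos\phi\rangle$, and for a saturated target they reverse its sign at low $k_\perp$. The bound is optimal, holds for the leading jet to all powers of $k_\perp/Q$, and extends to Eq. (20) for a rising gluon density. A small width fitted with the Cahn formula is therefore, in this regime, only a lower limit on the true one.

The two moments are modified differently: at large $k_\perp$, $f_\phi/f_1\to1/4$ while $f_{2\phi}/f_1\to1$. A width fitted to $\langle\cos\phi\rangle$ should not be inserted in the Cahn formula for $\langle\cos2\phi\rangle$. Equation (22) replaces that procedure.

These results concern light sea quarks at leading order in the coupling. They do not cover valence quarks, which matter at HERMES and in part of the COMPASS range, or quark–gluon correlations in fragmentation. We have not refitted the data, and the numbers following Eq. (25) are conditional. Soft-gluon radiation by itself gives the ratio $1/2$ [18], so the bound should not be expected to persist when Sudakov logarithms dominate.

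The natural test is at the Electron-Ion Collider, at moderate $Q^2$ and with nuclear targets. There the sign change (15) is pushed to larger transverse momenta, and Eq. (23) offers a direct measurement of the dipole gluon distribution.
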